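\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corollaryA}{Corollary A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\widetilde X}
\newcommand{\An}{\mathcal A}
\newcommand{\CZ}{{\rm CZ}}
\allowdisplaybreaks

\begin{document}

\title[Weak type $L\log L$ under H\"ormander's condition]{Weak type $L\log L$
estimates for product singular integrals under H\"ormander's condition on
spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20; Secondary 42B30, 42B25, 43A85}
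\keywords{Product singular integrals, H\"ormander's condition, spaces of
homogeneous type, weak type $L\log L$, Journ\'e's covering lemma.}

\begin{abstract}
We prove the sharp endpoint estimate near $L^1$ for singular integrals on a
product $\X=X_1\times X_2$ of spaces of homogeneous type: an $L^2$-bounded
operator whose operator-valued kernels satisfy H\"ormander's integral
condition is of weak type $L\log L$. We assume no size condition, no condition
on the adjoint, and no rate of decay for the H\"ormander integrals. Journ\'e's
covering lemma, which requires such decay, is replaced by a pointwise covering
lemma and a stopping-time decomposition of the kernel. With these tools we
show that if $h$ is built from the rectangles contained in a set $\Omega$, then
the integral of $|Th|$ off an enlargement of $\Omega$ is controlled by the
$L\log L$ size of $h$. We also obtain an exponential form of Journ\'e's lemma.
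\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\X=X_1\times X_2$ be a product of two spaces of homogeneous type. The
atomic decomposition of Han, Li, Pereyra and Ward~\cite{HLPW}, for the product
Hardy spaces of~\cite{HLW}, reduces endpoint bounds for a singular integral $T$
on $\X$ to a \emph{tail estimate}. This is a bound for $\int|Th|$ off an
enlargement of a set $\Omega$, when $h$ is built from the rectangles contained
in $\Omega$. The classical tail estimates rest on Journ\'e's covering lemma and
require quantitative smoothness of the kernel. In this paper we prove a tail
estimate under H\"ormander's condition alone, in a form strong enough to give
the sharp weak type inequality near $L^1$.

A \emph{space of homogeneous type} $(X,d,\mu)$ is a set with a quasi-metric
$d$, satisfying $d(x,y)\le A_0(d(x,z)+d(z,y))$, and a Borel regular measure
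$\mu$ for which balls are measurable and
$0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty$. As in~\cite{HLPW}, both factors
$(X_i,d_i,\mu_i)$ are assumed to have infinite measure. We put
$\mu=\mu_1\times\mu_2$, let $A_0$ be the larger of the two quasi-triangle
constants, and fix $\kappa\ge2A_0$.

For a bounded operator $S$ on $L^2(X_i)$, let $[S]$ be the least constant such
that
\begin{equation}\label{eq:hor}
 \int_{X_i\setminus\kappa B}|Sg|\,d\mu_i\le[S]\,\|g\|_1
\end{equation}
for every ball $B$ and every $g\in L^2(X_i)$ that vanishes off $B$ and has
integral zero. Put $\|S\|_\CZ:=\|S\|_{2\to2}+[S]$. If $S$ has a kernel $s$ with
$\int_{X_i\setminus\kappa B}|s(x,y)-s(x,y')|\,d\mu_i(x)\le A$ for all $B$ and
all $y,y'\in B$, which is \emph{H\"ormander's condition}, then $[S]\le A$. The
basic theorem of the one-parameter theory says that $\|S\|_\CZ<\infty$ implies
weak type $(1,1)$; see~\cite{Ho,CW}. Following Journ\'e~\cite{J1}, we pass to
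two parameters by iterating the hypothesis.

\begin{definition}\label{def:T}
A linear operator $T$ on $L^2(\X)$ is a \emph{product H\"ormander operator with
constant $A$} if $\|T\|_{2\to2}\le A$ and, for $(i,j)=(1,2)$ and $(2,1)$, there
is a weakly measurable kernel $K_i(x,y)$, $x\ne y\in X_i$, with values in the
bounded operators on $L^2(X_j)$, having the following properties.
\begin{enumerate}
\item[(i)] (Representation) If $u,v$ are bounded functions on $X_i$ vanishing
off two bounded sets at positive distance, then $u(y)v(x)\|K_i(x,y)\|_{2\to2}$
is integrable, and for $g,g'\in L^2(X_j)$,
\[
 \langle T(u\otimes g),v\otimes g'\rangle
 =\iint\langle K_i(x,y)g,g'\rangle\,u(y)\overline{v(x)}\,d\mu_i(y)\,d\mu_i(x).
\]
\item[(ii)] (H\"ormander's condition) For every ball $B\subset X_i$ and all
$y,y'\in B$,
\begin{equation}\label{eq:hor2}
 \int_{X_i\setminus\kappa B}\|K_i(x,y)-K_i(x,y')\|_\CZ\,d\mu_i(x)\le A .
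\end{equation}
\end{enumerate}
The integral in \eqref{eq:hor2} may be read as an upper integral.
\end{definition}

Journ\'e assumes more: when $\kappa B$ is replaced by $\gamma B$ in
\eqref{eq:hor} and \eqref{eq:hor2}, the bounds must improve by a factor
$\gamma^{-\varepsilon}$ for some $\varepsilon>0$. In one parameter such decay
plays no part in the weak type $(1,1)$ theorem. Is it needed for the
corresponding endpoint in two parameters? Our main result shows that it is not.
Let $\Phi(t):=t\log(e+t)$.

\begin{main}
Let $T$ be a product H\"ormander operator on $\X=X_1\times X_2$ with
constant~$A$. Then for all $f\in L^2(\X)$ and $\lambda>0$,
\begin{equation}\label{eq:main}
 \mu\{x\in\X:|Tf(x)|>\lambda\}\le C\int_{\X}\Phi\Big(\frac{A|f|}{\lambda}\Big)\,d\mu ,
\end{equation}
where $C$ depends only on $\kappa$ and on the quasi-triangle and doubling
constants. The operator $T$ extends, by convergence in measure, to all $f$ with
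$\int\Phi(|f|)\,d\mu<\infty$, and \eqref{eq:main} holds for the extension.
\end{main}

The function $\Phi$ cannot be improved. For the double Hilbert transform on
$\mathbb R^2$ and $f=M\chi_{[0,1]^2}$ with $M$ large, the set $\{|Tf|>1\}$ has
measure at least $cM\log M$.

The heart of the proof is the tail estimate, Theorem~\ref{thm:tail}. We record
two further consequences of it. In the second, $H^1(\X)$ and ${\rm BMO}(\X)$
are the product spaces of~\cite{HLW,HLPW}.

\begin{corollaryA}
For $1<p\le2$, we have $\|T\|_{p\to p}\le CA(p-1)^{-2}$. If $T^*$ is also a
product H\"ormander operator with constant $A$, then
$\|T\|_{p\to p}\le CA\max\{p,p'\}^2$ for $1<p<\infty$.
\end{corollaryA}

\begin{corollaryB}
For $f\in H^1(\X)\cap L^2(\X)$ and $g\in L^\infty(\X)\cap L^2(\X)$,
\[
 \|Tf\|_1\le CA\|f\|_{H^1(\X)},\qquad \|T^*g\|_{{\rm BMO}(\X)}\le CA\|g\|_\infty .
\]
\end{corollaryB}

We treat two factors only. We do not know whether H\"ormander's condition alone
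gives weak type $L(\log L)^{k-1}$ on a product of $k\ge3$ spaces; see
Remark~\ref{rem:three}.

Section~\ref{sec:context} describes earlier work and the ideas of the proof.
Section~\ref{sec:prelim} collects facts about dyadic cubes and kernels. In
Section~\ref{sec:tail} we construct three families of stopping cubes and prove
the tail estimate. In Section~\ref{sec:weak} we deduce the corollaries and
prove the Main Theorem.

We write $|E|$ for the measure of a set in $X_1$, $X_2$ or $\X$, and
$\langle f\rangle_E$ for the average of $f$ over $E$. The notation
$a\lesssim a'$ means $a\le Ca'$, with $C$ depending only on $\kappa$ and the
geometric constants of the two spaces.

\section{Context and significance}\label{sec:context}

H\"ormander~\cite{Ho} isolated the integral condition that makes the
Calder\'on--Zygmund argument work, and Coifman and Weiss~\cite{CW} carried it to
spaces of homogeneous type. If $h$ has integral zero on a ball, the condition
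bounds the tail of $Sh$ by $\|h\|_1$. Since the balls of a Calder\'on--Zygmund
decomposition have bounded overlap, these bounds can simply be added.

In two parameters, Chang and Fefferman~\cite{CF} showed that balls must be
replaced by arbitrary open sets $\Omega$. The maximal rectangles in $\Omega$
can have total measure much larger than $|\Omega|$, so their tails cannot be
added. Journ\'e's covering lemma~\cite{J2} restores summability once each
rectangle is weighted by a decaying function of the amount by which it can be
enlarged, and the kernel has to supply that weight. After the work of Fefferman
and Stein~\cite{FS} on convolution operators, this became the standard route to
endpoint estimates. It was taken by Journ\'e~\cite{J1}, Fefferman~\cite{F2} and
Pipher~\cite{P}, and on spaces of homogeneous type by Han, Li and
Lin~\cite{HLLin}.

The weak type $L\log L$ inequality for product singular integrals is due to
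Fefferman~\cite{F1} in the Euclidean case. Cowling, Lee, Li and
Pipher~\cite{CLLP} proved it on products of stratified Lie groups. The closest
earlier result is that of Li, Liang, Wick and Wu~\cite[Theorem~1.4]{LLWW}, who
proved it for Calder\'on--Zygmund operators of Journ\'e type on products of
spaces of homogeneous type, again by way of the covering lemma. The following
operators show that there may be no decay at all for such an argument to use.

\begin{example}
Let $\psi\ne0$ be smooth, supported in $[-1,1]$, with integral zero. Put
$r_j=2^{j^2}$ and $k_j(x)=r_j^{-1}\psi(r_j^{-1}x-2^j)$ for $j\ge2$. Then
$\sum_j|\widehat{k_j}|$ is bounded. The integral
$\int_{|x|>2|t|}|k_j(x-t)-k_j(x)|\,dx$ is $O(\min\{1,|t|/r_j\})$ and vanishes
when $|t|>(2^j+1)r_j$, so its sum over $j$ is bounded too. Hence, for arbitrary
signs $\epsilon_{ij}$, convolution with
$\sum_{i,j}\epsilon_{ij}k_i(x_1)k_j(x_2)$ is a product H\"ormander operator on
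$\mathbb R\times\mathbb R$, with $\kappa=5$. Taking $t=3r_i$ and letting
$i\to\infty$, one sees that the supremum over $t$ of the H\"ormander integral
over $|x_1|>\gamma|t|$ does not tend to zero as $\gamma\to\infty$.
\end{example}

Our proof never adds the tails of individual rectangles. It has three
ingredients.

First, on each slice of $\Omega$ we find a sparse family of cubes that records
how far every rectangle meeting the slice can be enlarged
(Lemma~\ref{lem:cover}). The selection is in the spirit of C\'ordoba and
Fefferman~\cite{CoF}; for recent work on the overlap of sparse rectangles
see~\cite{R}.

Second, we cut the kernel at stopping times determined by its own mean
oscillation (Lemma~\ref{lem:kernel}). H\"ormander's condition then becomes a
Carleson packing condition, which takes the place of decay. This step is
modelled on Lerner's local oscillation decomposition~\cite{L}. Mean oscillations
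of kernels also appear in the work of Grafakos and Stockdale~\cite{GS}.

Third, each of the two variables could cost a logarithm, while \eqref{eq:main}
allows only one in total. We use a two-sided version of the principal cubes
of~\cite{MW} (Lemma~\ref{lem:Z}) and arrange that every term of the tail is
bounded by a sum over stopping cubes in a single variable.

The last step, in which $f$ is split along a level set of its square function,
is the usual one; compare~\cite{CF,F1,CLLP,LLWW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic cubes and rectangles}
Let $X$ be either factor. By \cite[Theorem~2.2]{HK}, there are constants
$\delta\le(2A_0)^{-1}$ and $c_1,C_1>0$, depending only on $A_0$, and countable
measurable partitions $\mathscr D^k$ of $X$, $k\in\mathbb Z$, each refining the
previous one, such that
\[
 B(z_Q,c_1\delta^k)\subset Q\subset B(z_Q,C_1\delta^k)\qquad(Q\in\mathscr D^k).
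\]
A \emph{cube} is such a set together with its generation $k$. For cubes,
$Q\subseteq P$ means that $P$ is $Q$ or an ancestor of $Q$, and $Q\subsetneq P$
means that $P$ is a strict ancestor. The words ``maximal'' and ``smallest''
refer to this order. Two cubes that meet are comparable. We write $Q^+$ for the
parent of $Q$. By doubling, there is a constant $b$ with $|Q^+|\le b|Q|$.

Put $Q^*:=B(z_Q,\kappa C_1\delta^k)$. Since $\kappa\ge2A_0$ and
$2A_0\delta\le1$, the quasi-triangle inequality shows that
$Q^*\subset(Q^+)^*$, that $Q$ has positive distance from $X\setminus Q^*$, and
that the balls $P^*$, $P\supseteq Q$, exhaust $X$. As $|P^*|\lesssim|P|$, the
measures of the ancestors of $Q$ tend to infinity. The annuli
$\An(P):=(P^+)^*\setminus P^*$ give a disjoint decomposition
\begin{equation}\label{eq:annuli}
 X\setminus Q^*=\bigcup_{P\supseteq Q}\An(P).
\end{equation}

A \emph{step function} is a finite linear combination of indicators of cubes.
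For $Q'\subseteq Q$ we put
\[
 u_{Q',Q}:=\frac{\chi_{Q'}}{|Q'|}-\frac{\chi_Q}{|Q|},\qquad
 \Delta_Qf:=\sum_{Q':\,(Q')^+=Q}\big(\langle f\rangle_{Q'}-\langle f\rangle_Q\big)\chi_{Q'} .
\]
A \emph{rectangle} is a product $R=I\times J$ of cubes in $X_1$ and $X_2$, and
$\Delta_R:=\Delta_I\otimes\Delta_J$. Every $f\in L^2(\X)$ is the orthogonal sum
of the functions $\Delta_Rf$; see~\cite{KLPW}.

For $\Omega\subset\X$ of finite measure, let $\widetilde\Omega$ be the union of
the rectangles $R$ with $|R\cap\Omega|>|R|/2$. When $\Omega$ is a union of
rectangles we put
\[
 \Omega_0:=\Omega,\qquad\Omega_1:=\widetilde{\Omega_0},\qquad
 \Omega_2:=\widetilde{\Omega_1},\qquad
 \Omega^*:=\bigcup_{I\times J\subset\Omega_2}I^*\times J^* .
\]
These sets increase with $\Omega$, and
$\Omega_0\subset\Omega_1\subset\Omega_2\subset\Omega^*$. The strong maximal
operator over products of balls is bounded on $L^2(\X)$, so
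$|\Omega^*|\lesssim|\Omega|$.

We call $\Omega$ \emph{$N$-simple} if it is a finite union of rectangles with
both sides of generation $N$. Then $\widetilde\Omega$ is $N$-simple too. Indeed,
the density of $\Omega$ in a rectangle does not change when a side of generation
greater than $N$ is replaced by its ancestor of generation $N$. Among the
remaining rectangles, only finitely many meet $\Omega$ and have measure less
than $2|\Omega|$.

\subsection{Kernels}
Let $\|S\|_*$ be defined like $\|S\|_\CZ$, except that in \eqref{eq:hor} we only
use the balls $\kappa B=Q^*$ and step functions $g$ supported in $Q$. Then
$\|S\|_*\le\|S\|_\CZ$. Since $L^2$ is separable, each of the two terms of
$\|S\|_*$ is a supremum of countably many quantities $|\langle Sg,g'\rangle|$.
Thus $\|\cdot\|_*$ is measurable on weakly measurable families and obeys
Minkowski's integral inequality.

\begin{lemma}\label{lem:S}
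Let $E$ be a cube and $S$ a bounded operator on $L^2(X)$.
\begin{enumerate}
\item[(a)] If $g$ is a step function on $E$ with integral zero, then
$\|Sg\|_1\lesssim\|S\|_*|E|\,\|g\|_\infty$.
\item[(b)] For $Q\supseteq E$, let $g_Q$ be functions on $E$ with integral zero,
all constant on the cubes of one fixed generation. If $|g_Q|\le G$ for all $Q$,
then
\[
 \sum_{Q\supseteq E}\|Sg_Q\|_{L^1(\An(Q))}\le2\|S\|_*\int_EG .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the $L^2$ bound on $E^*$ and \eqref{eq:hor} off $E^*$. For (b), let
$L$ run over the subcubes of $E$ of the fixed generation. Then
$g_Q=\sum_L(\int_Lg_Q)\,u_{L,E}$ and $|\int_Lg_Q|\le\int_LG$. By
\eqref{eq:annuli}, $\sum_{Q\supseteq E}\|Su_{L,E}\|_{L^1(\An(Q))}\le2\|S\|_*$.
\end{proof}

Let $T$ be as in Definition~\ref{def:T}, and let $u$ be a step function with
integral zero on a cube $P\subset X_1$. For a.e.\ $x\notin P^*$, the weak
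integral $K(x,u):=\int K_1(x,y)u(y)\,d\mu_1(y)$ exists, and
\begin{equation}\label{eq:rep}
 T(u\otimes g)(x,\cdot)=K(x,u)g\qquad(g\in L^2(X_2)).
\end{equation}
We define a seminorm by
\[
 \|u\|_P:=\int_{\An(P)}\|K(x,u)\|_*\,d\mu_1(x).
\]
If $u$ is supported in a cube $Q$, we may subtract from $K_1(x,y)$ its average
over $y'\in Q$. Hence \eqref{eq:hor2} and \eqref{eq:annuli} give
\begin{equation}\label{eq:sum}
 \sum_{P\supseteq Q}\|u\|_P\le A\|u\|_1 .
\end{equation}

\section{Stopping cubes, key lemmas and the tail theorem}\label{sec:tail}

The purpose of this section is to prove the following theorem.

\begin{theorem}[Tail estimate]\label{thm:tail}
Let $T$ be a product H\"ormander operator with constant $A$. Let $\mathcal R$ be
a finite family of rectangles with union $\Omega$, and suppose that
$h=\sum_{R\in\mathcal R}\Delta_Rh$. Then
\[
 \int_{\X\setminus\Omega^*}|Th|\,d\mu\lesssim A\Big(|\Omega|+\int_\Omega\Phi(|h|)\,d\mu\Big).
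\]
\end{theorem}

\subsection{A pointwise covering lemma}
We write $\Omega^{y_2}:=\{y_1:(y_1,y_2)\in\Omega\}$. In a family of cubes, the
\emph{successors} of a member $E$ are the maximal members $E'\subsetneq E$.

\begin{lemma}\label{lem:cover}
Let $\Omega$ be $N$-simple and $y_2\in X_2$. There is a finite family
$\mathscr S(\Omega,y_2)$ of cubes of generation at most $N$, contained in
$\Omega^{y_2}$, with the following properties.
\begin{enumerate}
\item[(a)] {\rm(Sparseness)} The successors of a member $E$ have total measure
at most $|E|/2$.
\item[(b)] {\rm(Enlargement)} If $y_2\in J$ and $I\times J\subset\Omega$, then
$I$ lies in some member, and the smallest such member $E$ satisfies
$E\times J\subset\widetilde\Omega$.
\item[(c)] {\rm(Separation)} If $E'$ is a successor of $E$, there is a cube
$J\ni y_2$ with $E'\times J\subset\Omega$ and
$E\times J\not\subset\widetilde\Omega$.
\end{enumerate}
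The same holds with the two variables interchanged.
\end{lemma}

\begin{proof}
Start with the maximal cubes in $\Omega^{y_2}$. Suppose $E\subset\Omega^{y_2}$
has been chosen. For cubes $J\ni y_2$, we have $E\times J\subset\Omega$ when $J$
has generation $N$, and $E\times J\not\subset\widetilde\Omega$ when $|J|$ is
large. Let $J_E$ be the smallest $J\ni y_2$ with
$E\times J\not\subset\widetilde\Omega$. The successors of $E$ are defined to be
the maximal cubes $E'\subseteq E$ with $E'\times J_E\subset\Omega$.

The density of $\Omega$ in $E\times J_E$ is at most $1/2$. This gives (a), and
(c) holds with $J=J_E$. All chosen cubes have generation at most $N$, because
$\Omega$ is $N$-simple, so the family is finite.

In (b), the cube $I$ lies in $\Omega^{y_2}$, so $E$ exists. If
$E\times J\not\subset\widetilde\Omega$, then $J\supseteq J_E$ and so
$I\times J_E\subset\Omega$. Thus $I$ lies in a successor of $E$, a
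contradiction.
\end{proof}

The next corollary is not needed later. It shows that Lemma~\ref{lem:cover}
contains Journ\'e's lemma, which follows by integrating in $t$.

\begin{corollary}[Exponential form of Journ\'e's lemma]
Let $|\Omega|<\infty$, and let $m_2(\Omega)$ be the family of rectangles
$R=I\times J\subset\Omega$ with $I\times J^+\not\subset\Omega$. Let $j(R)$ be the
number of generations from $I$ to the largest $\widehat I\supseteq I$ with
$\widehat I\times J\subset\widetilde\Omega$. If $w_0\ge w_1\ge\dots\ge0$ and
$\sum_jw_j=1$, then
\[
 \Big|\Big\{\sum_{R\in m_2(\Omega)}w_{j(R)}\chi_R>t\Big\}\Big|\le2^{1-t}|\Omega|\qquad(t>0).
\]
\end{corollary}

\begin{proof}
It suffices to treat a finite subfamily. Replacing $\Omega$ by its union can
only decrease the numbers $j(R)$, so we may assume that $\Omega$ is $N$-simple.
Fix $(y_1,y_2)$. Each $I\ni y_1$ is the first side of at most one rectangle of
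$m_2(\Omega)$ containing this point. By (b), $\widehat I$ contains the smallest
$E\in\mathscr S(\Omega,y_2)$ containing $I$. Hence the rectangles associated
with a given $E$ contribute at most $\sum_jw_j=1$. The sum is therefore at most
the number of members containing $y_1$, and (a) finishes the proof.
\end{proof}

\subsection{Stopping cubes for the function and for the kernel}
Fix $\mathcal R$, $\Omega$ and $h$ as in Theorem~\ref{thm:tail}. Choose $N$
larger than the generations of all sides of rectangles in $\mathcal R$. For the
rest of this section all cubes have generation at most $N$. Cubes of generation
$N$ are called \emph{leaves} and are denoted by $L$. The function $h$ and the
indicators of $\Omega_0,\Omega_1,\Omega_2$ are constant on products of leaves.
Put
\[
 W:=1+|h|,\qquad
 \mathcal E:=\int_{\Omega_1}W(1+\log W)\,d\mu\lesssim|\Omega|+\int_\Omega\Phi(|h|)\,d\mu .
\]
For a function $g$ on $\X$ and a cube $I\subset X_1$, write
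$g_I(y_2):=\langle g(\cdot,y_2)\rangle_I$. Only the rectangles
$I'\times J\in\mathcal R$ with $I'\supsetneq I$ contribute to $h_I$, so
\begin{equation}\label{eq:supp}
 h_I=\sum_{J:\ I^+\times J\subset\Omega}\Delta_Jh_I .
\end{equation}

\begin{lemma}\label{lem:Z}
For each $y_2\in X_2$ there is a finite family $\mathscr Z(y_2)$ of cubes in
$X_1$, depending only on the leaf containing $y_2$, such that every cube
$I\subset\Omega_1^{y_2}$ lies in a member. If $Z(I)$ is the smallest such
member, then:
\begin{enumerate}
\item[(Z1)] $\displaystyle\int_{X_2}\sum_{Z\in\mathscr Z(y_2)}|Z|\,W_Z(y_2)\,d\mu_2(y_2)\lesssim\mathcal E$;
\item[(Z2)] $\frac14W_{Z(I)}(y_2)\le W_I(y_2)\le4W_{Z(I)}(y_2)$;
\item[(Z3)] if $\nu\in\{0,1\}$, $y_2\in J$ and $I\times J\subset\Omega_\nu$, then
$Z(I)\times J\subset\Omega_{\nu+1}$.
\end{enumerate}
Symmetrically, each leaf $L\subset X_1$ has such a family $\mathscr Z'(L)$ of
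cubes in $X_2$, with smallest members $Z'(J)$.
\end{lemma}

\begin{proof}
We suppress $y_2$ and put $U:=\Omega_1^{y_2}$. Construct a family $\mathscr P$
starting from the maximal cubes in $U$. The successors of $Q$ are the maximal
$Q'\subsetneq Q$ with $W_{Q'}\ge2W_Q$ or $W_{Q'}\le W_Q/2$. If $Q$ is the
smallest member of $\mathscr P$ containing $I$, then $W_Q/2\le W_I\le2W_Q$.

Let $D(t,s):=t\log(t/s)-t+s\ge0$, and note that $D(t,s)\ge t/6$ if $t\ge2s$ or
$t\le s/2$. Put
\[
 e(Q):=\int_QD(W,W_Q)=\int_QW\log W-|Q|W_Q\log W_Q .
\]
Since $W\ge1$, we have $0\le e(Q)\le\int_QW\log W$. For $Q'\subseteq Q$ a direct
computation gives $\int_{Q'}D(W,W_Q)=e(Q')+|Q'|D(W_{Q'},W_Q)$. Summing over the
successors $Q'$ of $Q$, we obtain
\[
 e(Q)\ge\sum_{Q'}\Big(e(Q')+\tfrac16|Q'|W_{Q'}\Big).
\]
By iteration, $\sum_{Q\in\mathscr P}|Q|W_Q\le\int_UW(1+6\log W)$.

Now let
$\mathscr Z:=\mathscr P\cup\mathscr S(\Omega_0,y_2)\cup\mathscr S(\Omega_1,y_2)$.
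By sparseness, the members of $\mathscr S(\Omega_\nu,y_2)$ inside a cube $Q$
have total measure at most $2|Q|$. Grouping them by their smallest ancestor in
$\mathscr P$ gives
$\sum_{E\in\mathscr S(\Omega_\nu,y_2)}|E|W_E\le4\sum_{Q\in\mathscr P}|Q|W_Q$, and
(Z1) follows. The cubes $I$ and $Z(I)$ have the same smallest ancestor in
$\mathscr P$, which gives (Z2). Finally, (Z3) follows from
Lemma~\ref{lem:cover}(b).
\end{proof}

The next families depend on the kernel, but not on $y_2$.

\begin{lemma}\label{lem:kernel}
For each cube $P\subset X_1$ there is a family $\mathscr F_P$ of cubes
$F\subsetneq P$, containing every leaf $L\subsetneq P$, with the properties
below. For $F\in\mathscr F_P$, let $\pi F$ be the smallest member of
$\mathscr F_P\cup\{P\}$ strictly containing $F$, and put
\[
 u_F:=u_{F,\pi F},\qquad m_P(F):=\|u_F\|_P .
\]
For $Q\subseteq P$, let $G_P(Q)$ be the smallest member of
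$\mathscr F_P\cup\{P\}$ containing $Q$.
\begin{enumerate}
\item[(F1)] For every cube $Q$,
$\displaystyle\sum_{P\supseteq Q}\ \sum_{F\in\mathscr F_P,\,F\subsetneq Q}|F|\,m_P(F)\le12A|Q|$.
\item[(F2)] For every cube $Q$ and leaf $L\subseteq Q$,
$\displaystyle\sum_{P\supseteq Q}\|u_{L,G_P(Q)}\|_P\le6A$.
\item[(F3)] If $g$ is supported in $P\times X_2$, is constant in $y_1$ on each
leaf, and $g_P=0$, then
$g=\sum_{F\in\mathscr F_P}|F|\,u_F\otimes g_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\subseteq P$, define the mean oscillation
\[
 \phi_P(Q):=\sum_{L\subseteq Q}\frac{|L|}{|Q|}\,\|u_{L,Q}\|_P .
\]
By \eqref{eq:sum},
\begin{equation}\label{eq:phi}
 \sum_{P\supseteq Q}\|u_{L,Q}\|_P\le2A,\qquad\sum_{P\supseteq Q}\phi_P(Q)\le2A .
\end{equation}
Since $|F|u_{F,Q}=\sum_{L\subseteq F}|L|u_{L,Q}$, every partition of $Q$ into
cubes $F$ satisfies
\begin{equation}\label{eq:jensen}
 \sum_F|F|\,\|u_{F,Q}\|_P\le|Q|\,\phi_P(Q).
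\end{equation}

Starting from $G=P$, let the successors of $G$ be the maximal cubes
$F\subsetneq G$ with $\|u_{F,G}\|_P\ge2\phi_P(F)$, and let $\mathscr F_P$ consist
of all cubes obtained by iterating this rule. Leaves satisfy the rule, because
$\phi_P(L)=0$. So the successors of $G$ partition $G$, unless $G$ is a leaf. By
maximality,
\begin{equation}\label{eq:inside}
 \|u_{Q,G_P(Q)}\|_P\le2\phi_P(Q)\qquad(Q\subseteq P).
\end{equation}
As $u_{L,G}=u_{L,Q}+u_{Q,G}$, property (F2) follows from \eqref{eq:phi} and
\eqref{eq:inside}.

To prove (F1), let $Q\subseteq P$ be a cube that is not a leaf. The maximal
members $F\subsetneq Q$ of $\mathscr F_P$ partition $Q$ and have
$\pi F=G_P(Q)$. By \eqref{eq:jensen} and \eqref{eq:inside}, they satisfy
$\sum|F|m_P(F)\le3|Q|\phi_P(Q)$. For $G\in\mathscr F_P$, \eqref{eq:jensen} and
the stopping rule give
\[
 \sum_{\pi F=G}|F|\,m_P(F)\le|G|\,\phi_P(G)\le\tfrac12|G|\,m_P(G).
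\]
Hence the sum over all members $F\subsetneq Q$ is at most $6|Q|\phi_P(Q)$. Now
sum over $P$ and use \eqref{eq:phi}.

For (F3), note that
$\sum_{\pi F=G}|F|u_F\otimes g_F=\sum_{\pi F=G}\chi_F\otimes g_F-\chi_G\otimes g_G$.
The sum over $G$ telescopes to $g-\chi_P\otimes g_P=g$.
\end{proof}

The two constructions are combined through the functions
\[
 \Gamma_{P,F}(y_2):=\sum_{Z\in\mathscr Z(y_2),\ F\subsetneq Z\subseteq P}W_Z(y_2)
 \qquad(F\in\mathscr F_P).
\]
Summing first over $P$ and $F$ by (F1), and then using (Z1), we get
\begin{equation}\label{eq:key}
 \sum_P\sum_{F\in\mathscr F_P}|F|\,m_P(F)\int_{X_2}\Gamma_{P,F}\,d\mu_2\lesssim A\mathcal E .
\end{equation}
We will use the following way of bounding averages by $\Gamma_{P,F}$. Suppose
that $F\in\mathscr F_P$, $\nu\in\{0,1\}$, and
\begin{equation}\label{eq:cross}
 F\subsetneq I,\qquad y_2\in J,\qquad I\times J\subset\Omega_\nu,\qquad
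 P^+\times J\not\subset\Omega_{\nu+1}.
\end{equation}
By (Z3), the cube $Z(I)$ cannot contain $P^+$. Therefore
$F\subsetneq Z(I)\subseteq P$. By (Z2), if $I'$ is $I$ or a child of $I$, then
\begin{equation}\label{eq:Gamma}
 |h_{I'}(y_2)|\le W_{I'}(y_2)\le4b\,W_{Z(I)}(y_2)\le4b\,\Gamma_{P,F}(y_2).
\end{equation}

\subsection{Proof of the tail theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
For a cube $Q$ and a point $x$, let $Q\vee x$ be the smallest $P\supseteq Q$ with
$x\in P^*$. Thus either $Q\vee x=Q$, or $Q\vee x=P^+$ for the unique
$P\supseteq Q$ with $x\in\An(P)$. For $R=I\times J\in\mathcal R$, define
functions with values in $\{0,1\}$ by
\begin{align*}
 \alpha_R(x_1)=1&\iff(I\vee x_1)\times J\not\subset\Omega_1,\\
 \beta_R(x_2)=1&\iff I\times(J\vee x_2)\not\subset\Omega_1 .
\end{align*}
We multiply each $T\Delta_Rh$ by
\[
 1=\alpha_R+\beta_R-\alpha_R\beta_R+(1-\alpha_R)(1-\beta_R).
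\]
If $\alpha_R(x_1)=1$ then $I\vee x_1\ne I$, and similarly for $\beta_R$. If
$x\notin\Omega^*$, then $(I\vee x_1)\times(J\vee x_2)\not\subset\Omega_2$. If in
addition $\alpha_R(x_1)=\beta_R(x_2)=0$, this forces both $I\vee x_1\ne I$ and
$J\vee x_2\ne J$.

Let $P$ denote cubes in $X_1$ and $Q$ cubes in $X_2$, and put
\[
 \mathscr O_P:=\{J:\ P^+\times J\not\subset\Omega_1\}.
\]
This family is closed under taking ancestors. By \eqref{eq:supp},
\begin{equation}\label{eq:hP}
 \Delta_Jh_P=0\qquad(J\in\mathscr O_P).
\end{equation}
Define
\begin{align*}
 h^P&:=\sum_{I\subseteq P}\ \sum_{J\in\mathscr O_P}\Delta_{I\times J}h,\\
 h^{P,Q}&:=\sum_{I\subseteq P,\ I\times Q^+\not\subset\Omega_1}\ \
   \sum_{J\subseteq Q,\ J\in\mathscr O_P}\Delta_{I\times J}h,\\
 k^{P,Q}&:=\sum_{I\subseteq P,\ I\times Q^+\subset\Omega_1}\ \
   \sum_{J\subseteq Q,\ J\notin\mathscr O_P}\Delta_{I\times J}h
   \qquad\text{if }P^+\times Q^+\not\subset\Omega_2,
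\end{align*}
and $k^{P,Q}:=0$ otherwise. Collecting terms by annuli, we obtain
\[
 \int_{\X\setminus\Omega^*}|Th|\,d\mu\le\Sigma_1+\Sigma_2+\Sigma_3+\Sigma_4,
\]
where
\begin{gather*}
 \Sigma_1:=\sum_P\|Th^P\|_{L^1(\An(P)\times X_2)},\\
 \Sigma_3:=\sum_{P,Q}\|Th^{P,Q}\|_{L^1(\An(P)\times\An(Q))},\qquad
 \Sigma_4:=\sum_{P,Q}\|Tk^{P,Q}\|_{L^1(\An(P)\times\An(Q))},
\end{gather*}
and $\Sigma_2$ is $\Sigma_1$ with the variables interchanged. We show that each
term is $\lesssim A\mathcal E$. The estimate for $\Sigma_2$ follows by symmetry
from that for $\Sigma_1$, using $K_2$ in place of $K_1$.

In $\Sigma_3$ and $\Sigma_4$ we expand $h^{P,Q}$ and $k^{P,Q}$ by (F3) and apply
\eqref{eq:rep}. In view of \eqref{eq:key}, it suffices to fix $P$,
$F\in\mathscr F_P$ and an operator $S=K(x_1,u_F)$, and to prove that
\begin{equation}\label{eq:inner}
 \sum_Q\|Sg_Q\|_{L^1(\An(Q))}\lesssim\|S\|_*\int_{X_2}\Gamma_{P,F}\,d\mu_2,
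\end{equation}
where $g_Q=(h^{P,Q})_F$ or $g_Q=(k^{P,Q})_F$. Only the cubes $I\supsetneq F$
contribute to these averages.

Let $\mathscr J_P$ be the family of maximal cubes $J^\circ$ with
$P^+\times J^\circ\subset\Omega_1$. Then $\mathscr O_P$ consists of the cubes
that lie in no member of $\mathscr J_P$.

\subsubsection*{Estimate for $\Sigma_4$}
Suppose $g_Q=(k^{P,Q})_F\ne0$. Let $I_Q$ be the largest cube with
$F\subsetneq I_Q\subseteq P$ and $I_Q\times Q^+\subset\Omega_1$. The sum over $I$
telescopes to $w_Q:=h_F-h_{I_Q}$. Since $P^+\times Q^+\not\subset\Omega_2$, no
member of $\mathscr J_P$ contains $Q^+$. Therefore
\[
 g_Q=\sum_{J^\circ\in\mathscr J_P,\ J^\circ\subseteq Q}
   \chi_{J^\circ}\big(w_Q-\langle w_Q\rangle_{J^\circ}\big).
\]
For $y_2\in Q$, condition \eqref{eq:cross} holds with $\nu=1$ and $J=Q^+$, both
for $I=F^+$ and for $I=I_Q$. By \eqref{eq:Gamma},
$|w_Q|\lesssim\Gamma_{P,F}$ on $Q$. Apply Lemma~\ref{lem:S}(b) on each
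$J^\circ$, with $G$ a constant multiple of
$\Gamma_{P,F}+\langle\Gamma_{P,F}\rangle_{J^\circ}$. The cubes $J^\circ$ are
disjoint, so \eqref{eq:inner} follows.

\subsubsection*{Estimate for $\Sigma_3$}
Suppose $g_Q=(h^{P,Q})_F\ne0$. The cubes $I$ with $F\subsetneq I\subseteq P$ and
$I\times Q^+\not\subset\Omega_1$ are those with $I_Q\subsetneq I\subseteq P$, for
some $I_Q\supseteq F$ satisfying
\begin{equation}\label{eq:IQ}
 I_Q^+\times Q^+\not\subset\Omega_1 .
\end{equation}
The sum over $I$ telescopes to $h_{I_Q}-h_P$. By \eqref{eq:hP},
\[
 g_Q=\sum_{J\subseteq Q,\ J\in\mathscr O_P}\Delta_Jh_{I_Q}.
\]
Consider the maximal cubes $J$ with $I_Q^+\times J\subset\Omega$. By
\eqref{eq:supp}, $h_{I_Q}$ vanishes off these cubes and has integral zero on
each of them. By \eqref{eq:IQ}, those that meet $Q$ are contained in $Q$. Let
$\mathscr M(Q)$ consist of those that lie in $Q$ and belong to $\mathscr O_P$.

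Let $\mathbb E$ be the conditional expectation that replaces a function by its
average on each $J^\circ\in\mathscr J_P$ and leaves it unchanged elsewhere. Any
$J^\circ$ that meets a cube $J\in\mathscr O_P$ is contained in $J$. Hence
\[
 g_Q=\sum_{J\in\mathscr M(Q)}\mathbb E(\chi_Jh_{I_Q}),
\]
and each term is supported in $J$ and has integral zero.

Fix a point $y_1\in F$, and let $\mathscr S'$ be the family of cubes in $X_2$
given by Lemma~\ref{lem:cover} for $\Omega$ and $y_1$. For $J\in\mathscr M(Q)$,
let $E(J)$ be the smallest member of $\mathscr S'$ containing $J$. By
Lemma~\ref{lem:cover}(b), $I_Q^+\times E(J)\subset\Omega_1$, so $E(J)\subseteq Q$
by \eqref{eq:IQ}. For $E\in\mathscr S'$ put
\begin{gather*}
 g_{Q,E}:=\sum_{J\in\mathscr M(Q),\ E(J)=E}\mathbb E(\chi_Jh_{I_Q}),\\
 G_E:=\max_Q\sum_{J\in\mathscr M(Q),\ E(J)=E}\chi_J|h_{I_Q}| .
\end{gather*}
The maximum exists because $I_Q$ takes finitely many values. The function
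$g_{Q,E}$ is supported in $E$, has integral zero, vanishes unless
$Q\supseteq E$, and satisfies $|g_{Q,E}|\le\mathbb EG_E$. By
Lemma~\ref{lem:S}(b),
\[
 \sum_Q\|Sg_Q\|_{L^1(\An(Q))}\le2\|S\|_*\int_{X_2}\sum_{E\in\mathscr S'}G_E\,d\mu_2 .
\]
To obtain \eqref{eq:inner}, we now show that $\sum_EG_E\le12b\,\Gamma_{P,F}$.

Fix $y_2$, and let $E_0\supsetneq E_1\supsetneq\cdots$ be the members of
$\mathscr S'$ containing $y_2$. For each $i$ with $G_{E_i}(y_2)>0$, choose $Q$
and $J\ni y_2$ attaining the maximum, and put
\[
 I_i:=I_Q^+,\qquad J_i:=J,\qquad Z_i:=Z(I_i)\in\mathscr Z(y_2).
\]
The pair $I_i,J_i$ satisfies \eqref{eq:cross} with $\nu=0$. Hence
$F\subsetneq Z_i\subseteq P$ and $G_{E_i}(y_2)\le4b\,W_{Z_i}(y_2)$. It remains to
check that $Z_i\ne Z_j$ whenever $j\ge i+3$.

Since $E(J_i)=E_i$, we have $J_i\supsetneq E_{i+1}$. So (Z3) gives
\begin{equation}\label{eq:Zi}
 Z_i\times E_{i+1}\subset\Omega_1 .
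\end{equation}
By Lemma~\ref{lem:cover}(c), there is a cube $I'\ni y_1$ with
$I'\times E_{i+2}\subset\Omega$ and $I'\times E_{i+1}\not\subset\Omega_1$. The
cube $J_j\subseteq E_j\subsetneq E_{i+2}$ is maximal subject to
$I_j\times J_j\subset\Omega$, so $I_j\times E_{i+2}\not\subset\Omega$. As $I_j$
and $I'$ both contain $y_1$, it follows that $I_j\supsetneq I'$. Therefore
$Z_j\times E_{i+1}\not\subset\Omega_1$. By \eqref{eq:Zi}, $Z_i\ne Z_j$.

\subsubsection*{Estimate for $\Sigma_1$}
By \eqref{eq:hP} and \eqref{eq:supp}, $(h^P)_F$ is the sum of $\Delta_Jh_F$ over
the cubes $J\in\mathscr O_P$ with $F^+\times J\subset\Omega$. We insert this in
(F3) and write $|F|h_F=\sum_{L\subseteq F}|L|h_L$. This gives
\begin{equation}\label{eq:expand}
 h^P=\sum_{L\subsetneq P}|L|\sum_{J\in\mathscr O_P}\ \
   \sum_{\substack{F\in\mathscr F_P,\ F\supseteq L\\F^+\times J\subset\Omega}}
   u_F\otimes\Delta_Jh_L .
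\end{equation}
Every $J$ that occurs has $L\times J\subset\Omega$, so $Z'(J)\in\mathscr Z'(L)$ is
defined.

Call a family $\mathscr T$ of such cubes a \emph{tree with top $J_0$} if its
members lie in $J_0$, if it contains every cube between a member and $J_0$, and
if $Z'$ is constant on it. At each point of $J_0$, the sum
$\sum_{J\in\mathscr T}\Delta_Jh_L$ telescopes to
$\langle h_L\rangle_{J'}-\langle h_L\rangle_{J_0}$, where $J'$ is a member of
$\mathscr T$ or a child of a member. By (Z2) for $\mathscr Z'(L)$, this is
$\lesssim\langle W_L\rangle_{J_0}$ in absolute value. Lemma~\ref{lem:S}(a) and
\eqref{eq:rep} now show that, for every step function $u$ on $P$ with integral
zero,
\begin{equation}\label{eq:tree}
 \Big\|T\Big(u\otimes\sum_{J\in\mathscr T}\Delta_Jh_L\Big)\Big\|_{L^1(\An(P)\times X_2)}
 \lesssim\|u\|_P\int_{J_0}W_L\,d\mu_2 .
\end{equation}
We split the terms of \eqref{eq:expand} into two groups.

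\emph{Terms with $F^+\times Z'(J)\subset\Omega$.} Fix $L$ and
$Z\in\mathscr Z'(L)$ with $L\times Z\subset\Omega$. Let $I_Z\supseteq L$ be the
largest cube with $I_Z\times Z\subset\Omega$; it does not depend on $P$. The
cubes $J\in\mathscr O_P$ with $Z'(J)=Z$, if there are any, form a tree with top
$Z$. In that case $Z\in\mathscr O_P$, and so $I_Z\subseteq P$. For all these $J$
the relevant cubes $F$ are the same, namely the members of $\mathscr F_P$ with
$L\subseteq F\subsetneq I_Z$. Their functions $u_F$ add up to
$u_{L,G_P(I_Z)}$. By \eqref{eq:tree}, (F2), and (Z1) for $\mathscr Z'$, these
terms contribute to $\Sigma_1$ at most a constant times
\[
 \sum_L|L|\sum_{\substack{Z\in\mathscr Z'(L)\\L\times Z\subset\Omega}}
 \Big(\int_ZW_L\,d\mu_2\Big)\sum_{P\supseteq I_Z}\|u_{L,G_P(I_Z)}\|_P
 \lesssim A\mathcal E .
\]

\emph{Terms with $F^+\times Z'(J)\not\subset\Omega$.} Fix $P$, $F$ and
$L\subseteq F$. Let $\mathscr N(P,F)$ consist of the cubes $J_0$ that are maximal
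subject to $F^+\times J_0\subset\Omega$ and that belong to $\mathscr O_P$. These
cubes are disjoint and do not depend on $L$. Every relevant $J$ lies in some
$J_0\in\mathscr N(P,F)$ and has $Z'(J)\supsetneq J_0$, so that $Z'(J)=Z'(J_0)$.
Hence the relevant cubes inside $J_0$, if there are any, form a tree with top
$J_0$. We apply \eqref{eq:tree} and use $\sum_{L\subseteq F}|L|W_L=|F|W_F$. These
terms then contribute to $\Sigma_1$ at most a constant times
\[
 \sum_P\sum_{F\in\mathscr F_P}|F|\,m_P(F)\sum_{J_0\in\mathscr N(P,F)}\int_{J_0}W_F\,d\mu_2 .
\]
For $y_2\in J_0$, condition \eqref{eq:cross} holds with $\nu=0$, $I=F^+$ and
$J=J_0$. By \eqref{eq:Gamma}, $W_F\le4b\,\Gamma_{P,F}$ on $J_0$. So the last sum
is $\lesssim A\mathcal E$ by \eqref{eq:key}. This completes the proof of
Theorem~\ref{thm:tail}.
\end{proof}

\begin{remark}\label{rem:three}
The proof uses in two ways that there are only two factors.
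Lemma~\ref{lem:cover} depends on the cubes through $y_2$ being totally ordered.
In $\Sigma_3$ and $\Sigma_4$, the sums over $I$ telescope because they run over
an interval of scales. With three factors they would run over staircase-shaped
sets of scales, and we have no substitute for this step.
\end{remark}

\section{The weak type estimate}\label{sec:weak}

\subsection{The square function}
Let $\mathcal Gf:=(\sum_R|\Delta_Rf|^2)^{1/2}$. The following estimate is known;
compare~\cite{LLWW}. We include a short proof.

\begin{lemma}\label{lem:G}
For $f\in L^2(\X)$, we have
$\int\min\{\mathcal Gf,1\}^2\,d\mu\lesssim\int\Phi(|f|)\,d\mu$.
\end{lemma}

\begin{proof}
Let $\mathcal G_i$ be the dyadic square function in the variable $x_i$, acting on
$\ell^2$-valued functions $v$. It is bounded on $L^2$, and it is of weak type
$(1,1)$ by the dyadic Calder\'on--Zygmund decomposition. Splitting $v$ at height
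$t$ and at height $1$, respectively, gives
\begin{align*}
 |\{\mathcal G_iv>t\}|&\lesssim\int\min\{|v|/t,\,|v|^2/t^2\}\,d\mu,\\
 \int\min\{\mathcal G_iv,1\}^2\,d\mu&\lesssim\int\min\{|v|,|v|^2\}\,d\mu .
\end{align*}
For $v=(\Delta_Jf)_J$ we have $\mathcal G_1v=\mathcal Gf$ and
$|v|=\mathcal G_2f$. Since $\min\{s,s^2\}=\min\{s,1\}^2+(s-1)_+$, we obtain
\begin{align*}
 \int\min\{\mathcal Gf,1\}^2\,d\mu
 &\lesssim\int\min\{\mathcal G_2f,1\}^2\,d\mu+\int_1^\infty|\{\mathcal G_2f>t\}|\,dt\\
 &\lesssim\int\Phi(|f|)\,d\mu .\qedhere
\end{align*}
\end{proof}

\subsection{The corollaries}
In the remaining proofs we normalize $A=1$.

\begin{proof}[Proof of Corollary A]
Split $f$ at height $\lambda$. Apply the Main Theorem to the large part and the
$L^2$ bound to the small part, to get
\[
 |\{|Tf|>2\lambda\}|\lesssim\int_{|f|>\lambda}\Phi(|f|/\lambda)\,d\mu
   +\lambda^{-2}\int_{|f|\le\lambda}|f|^2\,d\mu .
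\]
Integrate against $\lambda^{p-1}\,d\lambda$. For $1<p\le3/2$ we have
$\int_1^\infty t^{-p-1}\Phi(t)\,dt\lesssim(p-1)^{-2}$, and hence
$\|Tf\|_p^p\lesssim(p-1)^{-2}\|f\|_p^p$. Interpolation with $L^2$ covers
$3/2<p\le2$, and duality gives the second statement.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $\mathcal R$ be a finite family of rectangles with union $\Omega$, and put
$h:=\sum_{R\in\mathcal R}\Delta_RT^*g$. If $h\ne0$, apply Theorem~\ref{thm:tail}
to the multiple of $h$ with $L^2$ norm $|\Omega|^{1/2}$, and use the $L^2$ bound
on $\Omega^*$. This gives $\|Th\|_1\lesssim|\Omega|^{1/2}\|h\|_2$. Since
$\|h\|_2^2=\langle Th,g\rangle$, we conclude that
\[
 \sum_{R\in\mathcal R}\|\Delta_RT^*g\|_2^2\lesssim|\Omega|\,\|g\|_\infty^2 .
\]
So $T^*g$ lies in dyadic product ${\rm BMO}$, for every pair of dyadic systems as
in Section~\ref{sec:prelim}. By~\cite{KLPW}, ${\rm BMO}(\X)$ is the intersection
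of finitely many such dyadic spaces, with equivalent norms. Thus
$\|T^*g\|_{\rm BMO}\lesssim\|g\|_\infty$. By the duality
$(H^1(\X))'={\rm BMO}(\X)$ of \cite[Theorem~5.3]{HLW}, we have
$|\langle Tf,g\rangle|\lesssim\|f\|_{H^1}\|g\|_\infty$. Now take the supremum
over $g$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of the Main Theorem]
Let $f\in L^2(\X)$ with $\mathcal I:=\int\Phi(|f|)\,d\mu<\infty$. By homogeneity,
and since $\Phi(2t)\le4\Phi(t)$, it suffices to prove that
$|\{|Tf|>2\}|\lesssim\mathcal I$.

Put $O:=\{\mathcal Gf>1\}$. By Lemma~\ref{lem:G}, $|O|\lesssim\mathcal I$. Let
$\mathcal B$ be the family of rectangles with $|R\cap O|>|R|/(2b^2)$, and put
\[
 g:=\sum_{R\notin\mathcal B}\Delta_Rf,\qquad h:=\sum_{R\in\mathcal B}\Delta_Rf .
\]
The function $\Delta_Rf$ is constant on each product of children of the sides of
$R$. If $R\notin\mathcal B$, at least half of each such product lies outside
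$O$. Hence
\[
 \|g\|_2^2\le2\int_{\X\setminus O}(\mathcal Gf)^2\,d\mu\lesssim\mathcal I,
\]
and so $|\{|Tg|>1\}|\lesssim\mathcal I$.

Let $\mathcal B_n$ be finite families increasing to $\mathcal B$. Let
$\Omega_{(n)}$ be the union of $\mathcal B_n$, and put
$h_n:=\sum_{R\in\mathcal B_n}\Delta_Rf$. The sets $\Omega_{(n)}^*$ increase. By
the strong maximal theorem, their union $U$ satisfies
$|U|\lesssim|O|\lesssim\mathcal I$. The function $h_n$ is supported in $U$. Using
$\Phi(s+t)\lesssim\Phi(s)+1+t^2$, we get
\[
 \int\Phi(|h_n|)\,d\mu\lesssim\mathcal I+|U|+\|f-h_n\|_2^2 .
\]
As $n\to\infty$, we have $\|f-h_n\|_2\to\|g\|_2$ and $Th_n\to Th$ in $L^2$.
Theorem~\ref{thm:tail} and Fatou's lemma therefore give
$\int_{\X\setminus U}|Th|\,d\mu\lesssim\mathcal I$. Consequently
\[
 |\{|Tf|>2\}|\le|\{|Tg|>1\}|+|U|+\int_{\X\setminus U}|Th|\,d\mu\lesssim\mathcal I,
\]
which proves \eqref{eq:main}.

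Finally, let $f$ be any function with $\int\Phi(|f|)\,d\mu<\infty$. The
truncations $f_n:=f\chi_{\{|f|\le n\}}$ lie in $L^2$, and
$\int\Phi(|f-f_n|/\lambda)\,d\mu\to0$ for every $\lambda>0$. By \eqref{eq:main},
the sequence $Tf_n$ converges in measure. Its limit defines $Tf$ and satisfies
\eqref{eq:main}.
\end{proof}

\end{document}
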